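\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}

\def\Z{\mathbb{Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ee{\varepsilon}
\def\Cox{\hfill \Box}

\begin{document}

\begin{center}
{\large \bf A universal bound for the longest increasing subsequence
of a random walk}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract:}
We prove that the longest increasing subsequence of an $n$-step symmetric
random walk has expected length at most $1.4\, n^{3/4}$, whatever the step
distribution. No such bound can hold with an exponent below $0.690$. For
an arbitrary random walk, the expected length is at most twice the geometric
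mean of $n$ and the expected number of records. Both bounds come from an
exact identity of Spitzer type for the longest increasing subsequence. We
also characterize the symmetric non-atomic step distributions for which the
expected length is $n^{1/2+o(1)}$.

\section{Introduction}
\label{sec:intro}

For $n$ IID non-atomic random variables, the longest increasing subsequence
(LIS) has length asymptotic to $2\sqrt n$, regardless of their
distribution~\cite{LS,VK}. For a random walk the distribution matters.
Angel, Balka and Peres~\cite{ABP} proved that the length is $n^{1/2+o(1)}$
when the steps are centered and have finite positive variance. Pemantle and
Peres~\cite{PP} then showed that symmetric walks can do better. Their main
example, the Ultra-fat tailed walk, is a limiting model in which the largest
step of any time interval outweighs all the others. They placed its exponent
between $0.690$ and $0.815$, and carried the lower bound over to symmetric
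stable laws of small index.

This leaves the question of how long the LIS of a symmetric walk can be.
Simulations of many step distributions give exponents ranging from $1/2$ to
about $0.716$, the largest being that of the Ultra-fat tailed
walk~\cite{M17,MSH,M20}; see~\cite{M26} for a recent account. The two known
upper bounds do not address the question. The one in~\cite{ABP} uses
diffusive local time estimates, and the one in~\cite{PP} uses a recursion
that is exact only for the Ultra-fat tailed walk. We know of no earlier
upper bound with exponent less than one even for Cauchy steps.

We show that every symmetric walk has an LIS of length $O(n^{3/4})$, with an
absolute constant. Nothing is assumed about the tails or the regularity of
the steps. The bound applies in particular to the Ultra-fat tailed walk,
where it improves on $0.815$, and that walk shows that $3/4$ is within $0.06$
of the best possible exponent. There is also a version without symmetry,
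which bounds the LIS in terms of the number of records.

The reason for these bounds is that the LIS has a fluctuation theory, like
the one that Sparre Andersen~\cite{SA} and Spitzer~\cite{Sp} found for
records. Consider the times that belong to every LIS of the past and to every
LIS of the future. The probability that a given time has this property is a
product of two increments of the expected LIS length. We show that these
times have an exact renewal structure, and that the walk increases along
them. Rotating the steps cyclically, as Spitzer did, then bounds their
frequency in terms of the probabilities $\P(S_n>0)$ alone.

Several ingredients have precedents. The crossing inequality of
Lemma~\ref{lem:cross} is the Monge property familiar in string
comparison~\cite{Ti}. The renewal decomposition is modeled on Kesten's
irreducible bridges~\cite{Ke}. Our renewal times include the points of
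increase of the walk, for which Peres~\cite{Pe} proved distribution-free
estimates; unlike points of increase, they need not separate earlier values
from later ones. Finally, it is noted in~\cite{ABP} that local times give a
preliminary bound $n^{3/4+o(1)}$ for simple random walk. That argument is
tied to the lattice and is unrelated to ours.

Section~\ref{sec:results} states the results, and Section~\ref{sec:prelim}
collects the combinatorial facts and a tail estimate. The identity is proved
in Section~\ref{sec:identity} and the upper bound in Section~\ref{sec:upper}.
Section~\ref{sec:fat} compares the bound with Ultra-fat tailed examples.
Section~\ref{sec:half} determines which symmetric walks have exponent $1/2$.
The last section contains remarks and open questions.

\section{Definitions and results}
\label{sec:results}

\subsection{Increasing subsequences and records}

Let $X_1,X_2,\ldots$ be IID real random variables, and put $S_0:=0$ and
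$S_n:=X_1+\cdots+X_n$. The walk is {\bf symmetric} if $X_1$ and $-X_1$ have
the same law. Increasing means strictly increasing unless we say otherwise.
For integers $a\le b$, let $L[a,b]$ be the length of the LIS of
$(S_a,\ldots,S_b)$, and put $L[a,a-1]:=0$. Write $L(n):=L[1,n]$. Then
$L[a,b]$ depends only on $X_{a+1},\ldots,X_b$ and has the law of $L(b-a+1)$.
The {\bf exponent} of the walk is
$$\theta:=\limsup_{n\to\infty}\frac{\log \E L(n)}{\log n}\,.$$

A {\bf record} of a sequence is a term that exceeds all earlier terms; the
first term counts as a record. Let $R(n)$ be the number of records of
$(S_1,\ldots,S_n)$. Clearly $R(n)\le L(n)\le n$.

\subsection{Cut points}

The next definition makes sense for any real sequence. Intervals of time are
intervals of integers.

\begin{defn}
The time $i$ {\bf opens} $[i,b]$ if $L[i,b]=L[i+1,b]+1$, and it {\bf closes}
$[a,i]$ if $L[a,i]=L[a,i-1]+1$. A time $i\in[a,b]$ is a {\bf cut point} of
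$[a,b]$ if it closes $[a,i]$ and opens $[i,b]$. The set of cut points is
denoted $\Gamma[a,b]$. The interval $[a,b]$ is {\bf rigid} if both $a$ and
$b$ belong to $\Gamma[a,b]$.
\end{defn}

An endpoint opens or closes an interval exactly when every LIS of that
interval uses it. In particular $i$ both opens and closes $[i,i]$. Hence
$[a,b]$ is rigid exactly when every LIS of it uses both $a$ and $b$. If
$a<b$, this forces $S_a<S_b$.

Given $n\ge1$, repeat the steps $X_1,\ldots,X_n$ periodically in both
directions. The resulting path, indexed by $\Z$, agrees with $S$ on $[0,n]$
and gains $S_n$ over every interval $[i,i+n]$. Call it the
{\bf $n$-periodic walk}. Define
\begin{align*}
q_n&:=\P\bigl(\mbox{some interval $[i,i+n]$ is rigid for the $n$-periodic walk}\bigr),
 && n\ge1,\\
g_n&:=\P\bigl(\Gamma[0,n]\ne\emptyset\bigr), && n\ge0 .
\end{align*}

\subsection{Main results}

\begin{thm}\label{th:main}
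For every symmetric random walk and all integers $n,k\ge1$,
\begin{equation}\label{eq:main}
\E L(n)\le 1.4\,n^{3/4}
\qquad\mbox{and}\qquad
\P\bigl(L(n)\ge 72\,k^{1/4}n^{3/4}\bigr)\le e^{-k}.
\end{equation}
For every random walk, symmetric or not, and all $n\ge1$,
\begin{equation}\label{eq:records}
\E R(n)\le \E L(n)\le 2\sqrt{n\,\E R(n)}\,.
\end{equation}
\end{thm}

\begin{unremark}
The power $1/2$ of $\E R(n)/n$ in the upper bound~\eqref{eq:records} is
best possible; see Proposition~\ref{pr:sharp}.
\end{unremark}

Theorem~\ref{th:main} is a consequence of the following identity.

\begin{thm}\label{th:identity}
For every random walk and $0\le z<1$,
\begin{equation}\label{eq:identity}
\Bigl((1-z)\sum_{n\ge0}\E L(n+1)\,z^n\Bigr)^2
=\Bigl(\sum_{n\ge0}g_nz^n\Bigr)\exp\Bigl(\sum_{n\ge1}\frac{q_n}{n}z^n\Bigr).
\end{equation}
Moreover, $q_n\le g_n$ and $q_n\le\P(S_n>0)$ for all $n\ge1$.
\end{thm}

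The identity also expresses the growth of the LIS through the numbers $q_n$.

\begin{cor}\label{cor:growth}
The following hold for every random walk.
\begin{enumerate}[(i)]
\item Let $\bar q:=\limsup_n\frac1{\log n}\sum_{k\le n}q_k/k$. Then
$\max\{\theta,1/2\}=(1+\bar q)/2$. In particular, if $\P(S_n>0)\to\rho$, then
$\theta\le(1+\rho)/2$.
\item Almost surely,
$$\frac{L(n)}n\longrightarrow\exp\Bigl(-\frac12\sum_{k\ge1}\frac{1-q_k}k\Bigr).$$
The limit is positive if and only if $S_n\to+\infty$ almost surely.
\end{enumerate}
\end{cor}

For symmetric non-atomic steps, records give $\E L(n)\ge\sqrt n$, so the
exponent always lies in $[1/2,3/4]$. Our last theorem identifies the walks at
the lower end of this range. Let
$$\kappa(n):=\E\,\frac{\max_{i\le n}X_i^2}{X_1^2+\cdots+X_n^2}\,.$$

\begin{thm}\label{th:half}
Suppose that the steps are symmetric and non-atomic. Then
$\E L(n)=n^{1/2+o(1)}$ if and only if
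\begin{equation}\label{eq:criterion}
\lim_{J\to\infty}\frac1J\sum_{j=1}^J\kappa(2^j)=0 .
\end{equation}
\end{thm}

For example, $\kappa(n)\to0$ throughout the domain of attraction of the normal
law~\cite{OB}, whereas $\kappa(n)$ has a positive limit in the domain of
attraction of any other stable law~\cite{Da}. The theorem also covers steps
that lie in no domain of attraction.

\section{Preliminary results}
\label{sec:prelim}

The first two lemmas hold for any real sequence. The first is known
(compare~\cite[Theorem~4.10]{Ti}), and we include its short proof.

\begin{lem}\label{lem:cross}
If $a\le a'\le b\le b'$, then $L[a,b']+L[a',b]\le L[a,b]+L[a',b']$.
\end{lem}

\noindent{\sc Proof:}
Replace $S_a,\ldots,S_{b'}$ by their ranks $\pi(i)\in\{1,\ldots,N\}$, giving
the later of two equal terms the lower rank. This does not change the
increasing subsequences. Represent the time $i$ by the point $(i,\pi(i))$.
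Let $I$ be an LIS of $[a,b']$ and let $J$ be an LIS of $[a',b]$.

Draw a polygonal path from $(a-\frac12,0)$ through the points of $I$ to
$(b'+\frac12,N+1)$. Draw a second one from $(a'-\frac12,0)$ through the points
of $J$ to $(b+\frac12,N+1)$. Both coordinates increase strictly along each
path. The first path starts weakly to the left of the second and ends weakly
to its right, so the paths share a point $w$.

Let $I^-$ consist of the points of $I$ up to and including $w$, let
$I^+:=I\setminus I^-$, and split $J$ in the same way. Then $I^-\cup J^+$ is an
increasing subsequence of $[a,b]$, and $J^-\cup I^+$ is one of $[a',b']$. Both
unions are disjoint, so their sizes add up to $|I|+|J|$.
$\Cox$

\begin{lem}\label{lem:cut}
Let $a\le i\le b$.
\begin{enumerate}[(i)]
\item If $i\in\Gamma[a,b]$, then $i$ is a cut point of every subinterval of
$[a,b]$ that contains it.
\item We have $i\in\Gamma[a,b]$ if and only if
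$i\in\Gamma[a,i]\cap\Gamma[i,b]$. In that case
\begin{equation}\label{eq:union}
\Gamma[a,b]=\Gamma[a,i]\cup\Gamma[i,b].
\end{equation}
\end{enumerate}
\end{lem}

\noindent{\sc Proof:}
(i) If $i$ opens $[i,b]$ and $i<j\le b$, then Lemma~\ref{lem:cross} gives
$$1=L[i,b]-L[i+1,b]\le L[i,j]-L[i+1,j]\le1,$$
so $i$ opens $[i,j]$. Likewise, if $i$ closes $[a,i]$ and $a\le j<i$, then
$$1=L[a,i]-L[a,i-1]\le L[j,i]-L[j,i-1]\le1,$$
so $i$ closes $[j,i]$. The case $j=i$ is trivial.

(ii) The first assertion restates the definition. Suppose that
$i\in\Gamma[a,b]$. An LIS of $[a,i]$ ends at $i$ and an LIS of $[i,b]$ starts
there, so the two can be joined. On the other hand,
$L[a,b]\le L[a,i]+L[i+1,b]$. Together these give
\begin{equation}\label{eq:add}
L[a,b]=L[a,i]+L[i,b]-1 .
\end{equation}
Now let $a\le j<i$. By~(i), we may apply~\eqref{eq:add} to both $[j,b]$ and
$[j+1,b]$. Subtracting,
$$L[j,b]-L[j+1,b]=L[j,i]-L[j+1,i].$$
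Thus $j$ opens $[j,b]$ if and only if it opens $[j,i]$. Consequently
$j\in\Gamma[a,b]$ if and only if $j\in\Gamma[a,i]$. For $i<j\le b$, applying
\eqref{eq:add} to $[a,j]$ and $[a,j-1]$ shows in the same way that
$j\in\Gamma[a,b]$ if and only if $j\in\Gamma[i,b]$.
$\Cox$

\medskip
We next recall the classical formula for records. Let $u_n$ be the
probability that $S_n>S_j$ for all $0\le j<n$, so that
$\E R(n)=\sum_{k<n}u_k$. For every random walk
(\cite{SA,Sp}; see~\cite[Section~XII.7]{Fe}),
\begin{equation}\label{eq:SA}
U(z):=\sum_{n\ge0}u_nz^n=\exp\Bigl(\sum_{n\ge1}\frac{\P(S_n>0)}nz^n\Bigr),
\qquad 0\le z<1 .
\end{equation}
By the same references, $S_n\to+\infty$ almost surely if and only if
$\sum_n\P(S_n\le0)/n<\infty$.

The last lemma shows that $L(n)$ is typically comparable to its mean. It rests
on the ``new better than used'' property from~\cite{PP}, a form of which also
appears in~\cite{ABP}.

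\begin{lem}\label{lem:tail}
For any random walk, let $\mu:=\E L(n)$. Then for all $s\ge0$,
$$\P\bigl(L(n)>4\mu s\bigr)\le e^{1-s}
\qquad\mbox{and}\qquad
\P\bigl(L(n)\le s\bigr)\le\frac{s+1}\mu\,.$$
\end{lem}

\noindent{\sc Proof:}
Let $a,b$ be positive integers, and let $T$ be the first time at which
$L(T)=a$. If $L(n)\ge a+b$, then $T\le n$ and $L[T+1,T+n]\ge b$. The strong
Markov property and induction give
$\P(L(n)\ge ja)\le\P(L(n)\ge a)^j$ for all integers $j\ge0$.

For the first bound, take $a=\lceil e\mu\rceil\le4\mu$ and
$j=\lfloor s\rfloor$, and use Markov's inequality. For the second, take
$a=\lfloor s\rfloor+1$ and note that
$\mu\le a\sum_{j\ge0}\P(L(n)\ge ja)\le a/\P(L(n)<a)$.
$\Cox$

\section{Proof of the identity}
\label{sec:identity}

Put $p_n:=\E L(n+1)-\E L(n)$ for $n\ge0$. Each of $L[0,n]-L[1,n]$ and
$L[0,n]-L[0,n-1]$ is an indicator with mean $p_n$. Therefore
\begin{equation}\label{eq:p}
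p_n=\P\bigl(0\in\Gamma[0,n]\bigr)=\P\bigl(n\in\Gamma[0,n]\bigr).
\end{equation}
By Lemma~\ref{lem:cut}(i), the sequence $p_n$ is nonincreasing. Define also
\begin{align*}
h_n&:=\P\bigl([0,n]\mbox{ is rigid}\bigr), && n\ge0,\\
b_n&:=\P\bigl(\Gamma[0,n]=\{n\}\bigr), && n\ge0,\\
f_n&:=\P\bigl(\Gamma[0,n]=\{0,n\}\bigr), && n\ge1 .
\end{align*}
Let $P,G,H,B,F$ be the generating functions of $p,g,h,b,f$. The left side
of~\eqref{eq:identity} is $P(z)^2$. We will use repeatedly that $\Gamma[0,i]$
and $\Gamma[i,n]$ are independent, because they depend on disjoint sets of
steps, and that $\Gamma[i,n]-i$ has the law of $\Gamma[0,n-i]$.

\begin{lem}\label{lem:renewal}
For $0\le z<1$ we have $P(z)^2=G(z)H(z)$ and $H(z)=1/(1-F(z))$.
\end{lem}

\noindent{\sc Proof:}
By Lemma~\ref{lem:cut}(ii), the least cut point of $[0,n]$ is $i$ if and only
if $\Gamma[0,i]=\{i\}$ and $i\in\Gamma[i,n]$. By~\eqref{eq:p}, this has
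probability $b_ip_{n-i}$. Summing over $i$ gives $G=BP$. If we also require
$n\in\Gamma[0,n]$, the second condition becomes the rigidity of $[i,n]$. So the
second equality in~\eqref{eq:p} gives $P=BH$. Hence $P^2=BHP=GH$.

Similarly, let $1\le i\le n$. The interval $[0,n]$ is rigid with least
positive cut point $i$ if and only if $\Gamma[0,i]=\{0,i\}$ and $[i,n]$ is
rigid. Thus
\begin{equation}\label{eq:first}
\P\bigl([0,n]\mbox{ is rigid and its least positive cut point is }i\bigr)
=f_ih_{n-i}.
\end{equation}
Since $h_0=1$, summing over $i$ gives $H=1+FH$.
$\Cox$

\begin{lem}\label{lem:cycle}
For $n\ge1$ we have $q_n\le g_n$, $q_n\le\P(S_n>0)$, and
\begin{equation}\label{eq:cycle}
q_n=\sum_{i=1}^n i\,f_i\,h_{n-i}.
\end{equation}
\end{lem}

\noindent{\sc Proof:}
In this proof all cut points refer to the $n$-periodic walk. Let $Z$ be the
set of $i\in\Z$ for which $[i,i+n]$ is rigid, so that
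$q_n=\P(Z\ne\emptyset)$. Periodicity gives $Z+n=Z$. The law of $Z$ is invariant
under all integer shifts, since a cyclic rotation of $X_1,\ldots,X_n$
preserves their joint law. The path gains $S_n$ across $[i,i+n]$, so
$Z\ne\emptyset$ implies $S_n>0$. Thus $q_n\le\P(S_n>0)$.

Let $i\in Z\cap[0,n]$. Both $[i-n,i]$ and $[i,i+n]$ are rigid, so
Lemma~\ref{lem:cut}(i) shows that $i$ lies in $\Gamma[0,i]$ and in
$\Gamma[i,n]$. Hence
\begin{equation}\label{eq:Z}
Z\cap[0,n]\subseteq\Gamma[0,n],
\end{equation}
and it follows that $q_n\le g_n$.

If $0\in Z$, then equality holds in~\eqref{eq:Z}. Indeed, let
$i\in\Gamma[0,n]$. Since $0$ and $n$ are also cut points,
Lemma~\ref{lem:cut}(i) shows that $[0,i]$ and $[i,n]$ are rigid. By
periodicity, so is $[n,n+i]$. Lemma~\ref{lem:cut}(ii), applied to $[i,n+i]$ at
the time $n$, now shows that $[i,n+i]$ is rigid.

When $Z$ is nonempty, its largest nonpositive element is $-j$ for some
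$0\le j<n$. Shifting by $j$, and then using~\eqref{eq:first} and the equality
just proved, we obtain
$$q_n=\sum_{j=0}^{n-1}\P\bigl(0\in Z,\ Z\cap[1,j]=\emptyset\bigr)
=\sum_{j=0}^{n-1}\ \sum_{i=j+1}^nf_ih_{n-i}.$$
This is~\eqref{eq:cycle}.
$\Cox$

\medskip
\noindent{\sc Proof of Theorem~\ref{th:identity}:}
By the two lemmas,
\begin{equation}\label{eq:logder}
\sum_{n\ge1}q_nz^n=zF'(z)H(z)=\frac{zH'(z)}{H(z)}\,.
\end{equation}
Since $H(0)=1$, integration yields
\begin{equation}\label{eq:H}
H(z)=\exp\Bigl(\sum_{n\ge1}\frac{q_n}nz^n\Bigr).
\end{equation}
Substituting this in $P^2=GH$ gives~\eqref{eq:identity}. The inequalities for
$q_n$ are part of Lemma~\ref{lem:cycle}.
$\Cox$

\section{Proof of the upper bound}
\label{sec:upper}

Use $g_n\le1$ and $q_n\le\P(S_n>0)$ in~\eqref{eq:identity}, and compare
with~\eqref{eq:SA}. The result is
\begin{equation}\label{eq:key}
P(z)^2\le\frac{H(z)}{1-z}\le\frac{U(z)}{1-z}\,.
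\end{equation}
To return to a fixed time, recall that $p_k$ is nonincreasing and that
$\E L(n)=\sum_{k<n}p_k$. Hence
\begin{equation}\label{eq:abel}
\frac{1-z^n}{n(1-z)}\,\E L(n)\le P(z)\le\frac{\E L(n)}{1-z^n}\,.
\end{equation}
The left inequality is Chebyshev's sum inequality for the first $n$ terms of
$P(z)$. The right one follows by grouping the terms in blocks of $n$.

\medskip
\noindent{\sc Proof of Theorem~\ref{th:main}:}
The case $n=1$ is trivial. Let $n\ge2$ and $z=1-2/n$, so that $z^n\le e^{-2}$.
By~\eqref{eq:key} and~\eqref{eq:abel},
\begin{equation}\label{eq:LU}
\E L(n)\le\frac{\sqrt{2n\,U(z)}}{1-e^{-2}}\,.
\end{equation}
A record of the whole walk is also a record of any block of time containing
it. So any $n$ consecutive terms $u_k$ have sum at most $\E R(n)$, and
$U(z)\le\E R(n)/(1-e^{-2})$. Since $2(1-e^{-2})^{-3}<4$, this
proves~\eqref{eq:records}.

For a symmetric walk, $\P(S_k>0)\le1/2$ for all $k$, and therefore
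$U(z)\le(1-z)^{-1/2}=\sqrt{n/2}$. Now~\eqref{eq:LU} gives
$$\E L(n)\le\frac{2^{1/4}}{1-e^{-2}}\,n^{3/4}\le1.4\,n^{3/4}.$$

For the tail bound we may assume $k\le n$, since $L(n)\le n$. Divide $[1,n]$
into $k$ intervals, each with at most $2n/k$ elements. Their LIS lengths
$L_1,\ldots,L_k$ are independent, have means at most $\mu:=3(n/k)^{3/4}$, and
have sum at least $L(n)$. By Lemma~\ref{lem:tail}, each $L_j/(4\mu)$ is
stochastically dominated by one plus a standard exponential variable. Thus
$\E e^{L_j/(8\mu)}\le2\sqrt e\le e^2$, and Markov's inequality gives
$$\P\bigl(L(n)\ge24k\mu\bigr)\le e^{2k-3k}.$$
Since $24k\mu=72k^{1/4}n^{3/4}$, the proof is complete.
$\Cox$

\medskip
\noindent{\sc Proof of Corollary~\ref{cor:growth}:}
(i) By~\eqref{eq:abel}, the ratio of $P(1-1/n)$ to $\E L(n)$ is bounded above
and below by positive constants. By~\eqref{eq:H},
$$\log H(1-1/n)=\sum_{k\le n}\frac{q_k}k+O(1).$$
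So~\eqref{eq:key} gives $\theta\le(1+\bar q)/2$, and of course $\bar q\ge0$.
Conversely, let $\beta>\max\{\theta,1/2\}$. Then $P(z)=O((1-z)^{-\beta})$ as
$z\uparrow1$. From~\eqref{eq:logder} and $q_n\le g_n$ we get
$zH'\le GH=P^2$. Integrating, $H(z)=O((1-z)^{1-2\beta})$, whence
$\bar q\le2\beta-1$.

(ii) By the subadditive ergodic theorem, $L(n)/n$ converges almost surely to
the constant $v:=\lim p_n=\lim_{z\uparrow1}(1-z)P(z)$. Put
$\gamma:=\exp(-\sum_k(1-q_k)/k)$. By~\eqref{eq:H}, $(1-z)H(z)\to\gamma$ as
$z\uparrow1$. If $\gamma=0$, then $v=0$ by~\eqref{eq:key}. If $\gamma>0$, then
$\sum_k(1-g_k)/k<\infty$, because $g_k\ge q_k$. By Kronecker's lemma the
Ces\`aro means of $g_k$ tend to one, so $(1-z)G(z)\to1$, and $P^2=GH$ gives
$v^2=\gamma$. This proves the formula for $v$.

By the elementary renewal theorem and~\eqref{eq:SA}, $\E R(n)/n$ converges to
$\lambda:=\exp(-\sum_k\P(S_k\le0)/k)$. We have
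$\lambda\le v\le\sqrt\lambda$, and $\lambda>0$ exactly when $S_n\to+\infty$
almost surely.
$\Cox$

\section{Ultra-fat tailed walks}
\label{sec:fat}

Let $V_i$ be uniform on $(0,1)$, and let $\xi_i$ equal $+1$ with probability
$\rho\in(0,1)$ and $-1$ otherwise, all independently. Consider the real walk
with steps $\xi_iV_i^K$, and let $K\to\infty$ with $n$ fixed. Almost surely the
relative order of $S_0,\ldots,S_n$ eventually stops changing: for $i<j$, the
sign of $S_j-S_i$ is that of the largest step between times $i$ and $j$. We
call the limiting order the Ultra-fat tailed walk with bias $\rho$. For
$\rho=1/2$ it is the model of~\cite{PP}.

A bound on $\E L(n)$ whose constants do not depend on the step law passes to
this limit. In particular, \eqref{eq:main} holds for the walk of~\cite{PP}.
The same observation limits how far Theorem~\ref{th:main} can be improved.
Part~(i) below is due to Pemantle and Peres, and part~(ii) comes from
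running their greedy argument with a bias.

\begin{pr}\label{pr:sharp}
Let $C$ be a constant.
\begin{enumerate}[(i)]
\item If $\E L(n)\le Cn^\beta$ for all symmetric walks and all $n$, then
$\beta>0.690$.
\item If $\E L(n)\le Cn\,(\E R(n)/n)^\alpha$ for all walks and all $n$, then
$\alpha\le1/2$.
\end{enumerate}
\end{pr}

\noindent{\sc Proof:}
Let $a_n:=\E L(n)$ for the Ultra-fat tailed walk with bias $\rho$. The largest
of the steps $2,\ldots,n$ has a uniform position and splits the sequence into
two walks of the same kind. If that step is positive, their LIS lengths add.
If it is negative, we may still use the longer of the two pieces. So
$$a_n\ge\frac1{n-1}\sum_{k=1}^{n-1}
\Bigl(\rho\,(a_k+a_{n-k})+(1-\rho)\,a_{\max\{k,n-k\}}\Bigr).$$
With $k^\beta$ in place of $a_k$, where $0<\beta<1$, the right side is
asymptotic to
$$n^\beta\,\frac{2-(1-\rho)2^{-\beta}}{1+\beta}\,.$$
By induction, therefore, $\inf_na_n/n^\beta>0$ whenever
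\begin{equation}\label{eq:greedy}
1-\beta>(1-\rho)2^{-\beta}.
\end{equation}
For $\rho=1/2$ this holds up to $\beta=0.69006\ldots$, which proves~(i).

For~(ii), note that $\P(S_k>0)=\rho$ for all $k\ge1$. Equation~\eqref{eq:SA}
passes to the limit coefficientwise, so $U(z)=(1-z)^{-\rho}$ and
$\E R(n)=O(n^\rho)$. The hypothesis then gives
$a_n=O(n^{1-\alpha(1-\rho)})$. Suppose that $1/2<\alpha'<\alpha$, and put
$\beta:=1-\alpha'(1-\rho)$. Condition~\eqref{eq:greedy} becomes
$\alpha'>2^{-\beta}$, which is true for $\rho$ close to one. This is a
contradiction.
$\Cox$

\section{Walks with exponent one half}
\label{sec:half}

In this section the steps are symmetric and non-atomic, and we prove
Theorem~\ref{th:half}. By~\eqref{eq:SA}, $u_n=\binom{2n}n4^{-n}$, so
$\E R(n)=2nu_n$ and
\begin{equation}\label{eq:R}
\sqrt n\le\E R(n)\le2\sqrt n .
\end{equation}
Let $0=\tau_0<\tau_1<\cdots$ be the record times of $(S_0,S_1,\ldots)$. By
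symmetry and reversal of the steps, $\P(\tau_1>n)=u_n$. Consequently
\begin{equation}\label{eq:tau}
\P(\tau_k>N)\le\frac{k\,\E\min\{\tau_1,N\}}N=\frac{k\,\E R(N)}N
\le\frac{2k}{\sqrt N}\,.
\end{equation}

\subsection{Sufficiency}

At a scale where $\kappa$ is small, the walk is close to Brownian motion. We
use this to apply, one scale at a time, the following theorem of Angel, Balka
and Peres~\cite{ABP}: the longest weakly increasing subsequence of $n$ steps
of simple random walk has expected length at most $n^{1/2+o(1)}$.

For a continuous function $\phi$ on the real interval $[0,1]$, let $N_K(\phi)$
be the largest $N$ for which there exist integers $1\le j_1<\cdots<j_N\le K$
and real numbers $t_i$ with
$$\frac{j_i-1}K\le t_i\le\frac{j_i}K
\qquad\mbox{and}\qquad\phi(t_1)\le\cdots\le\phi(t_N).$$
By compactness, $N_K$ is upper semicontinuous for the uniform topology.

\begin{lem}\label{lem:BM}
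For standard Brownian motion $W$, we have $\E N_K(W)\le K^{1/2+o(1)}$.
\end{lem}

\noindent{\sc Proof:}
Rescale so that the $K$ time blocks have unit length. Put $\sigma_0:=0$, and
let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which
$|W(t)-W(\sigma_i)|=1$. Then $Y_i:=W(\sigma_i)$ is a simple random walk. The
gaps $\sigma_{i+1}-\sigma_i$ are IID with mean one and exponential tails.
Hence, for a suitable constant $C$ and outside an event of probability
$O(1/K)$, we have $\sigma_{2K}>K$ and the first $2K$ gaps are at most
$C\log K$. The exceptional event contributes $O(1)$ to $\E N_K(W)$.

Off that event, take times witnessing $N_K(W)$. Each interval
$[\sigma_i,\sigma_{i+1})$ contains at most $C\log K+2$ of them, and
$|W-Y_i|<1$ on it. If the intervals with indices $i<i'$ both contain such
times, then $Y_{i'}>Y_i-2$. So $Y$ is weakly increasing along the occupied
intervals of even index, and also along those of odd index. Thus $N_K(W)$ is
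at most $2(C\log K+2)$ times the length of the longest weakly increasing
subsequence of $(Y_0,\ldots,Y_{2K-1})$. Now apply the theorem of~\cite{ABP}.
$\Cox$

\medskip
\noindent{\sc Proof that~\eqref{eq:criterion} is sufficient:}
Put $Q_n:=X_1^2+\cdots+X_n^2$. Let $\phi_n$ be the piecewise linear function
with $\phi_n(i/n)=S_i/\sqrt{Q_n}$. We first check that $\phi_n$ converges in
law to $W$ along any sequence of $n$ on which $\kappa(n)\to0$. Such a sequence
tends to infinity, as $\kappa(n)\ge1/n$.

The weights $w_i:=X_i^2/Q_n$ are exchangeable and sum to one, so their
covariances are nonpositive. Hence every partial sum of the weights has
variance at most $\E\sum_iw_i^2\le\kappa(n)$. It follows that
$\sum_{i\le nt}w_i\to t$ in probability, and by monotonicity this is uniform
in $t$. Also $\max_iw_i\to0$ in probability. Given the weights, the signs of
the steps are independent and fair. The invariance principle for triangular
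arrays, applied conditionally on the weights, gives the asserted convergence.

Fix $\ee>0$ and a large power of two $K$. By the above and the upper
semicontinuity of $N_K$, there is a $\delta>0$ such that
\begin{equation}\label{eq:usc}
\kappa(n)<\delta\quad\Longrightarrow\quad\E N_K(\phi_n)\le\E N_K(W)+1 .
\end{equation}
Let $n=Km$ and $\mu:=\E L(m)$. Split $[1,n]$ into $K$ blocks of size $m$, with
LIS lengths $L_1,\ldots,L_K$. An increasing subsequence meets at most
$N_K(\phi_n)$ blocks. With $\ell:=4\mu(1+2\log K)$, we therefore have
$$L(n)\le\ell\,N_K(\phi_n)+\sum_{j=1}^K(L_j-\ell)^+ .$$
By Lemma~\ref{lem:tail}, the last sum has mean at most $4\mu/K$. If $K$ was
chosen large enough, Lemma~\ref{lem:BM} and~\eqref{eq:usc} now give
$$\E L(Km)\le K^{1/2+\ee}\,\E L(m)\qquad\mbox{whenever }\kappa(Km)<\delta .$$
In all cases $\E L(Km)\le K\,\E L(m)$. By~\eqref{eq:criterion}, only $o(J)$ of
the indices $j\le J$ have $\kappa(K^j)\ge\delta$. Hence
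$\E L(K^J)\le K^{(1/2+\ee+o(1))J}$. Since $\E L(n)$ is monotone and $\ee$ is
arbitrary, $\E L(n)\le n^{1/2+o(1)}$. The matching lower bound
is~\eqref{eq:R}.
$\Cox$

\subsection{Necessity}

Let $A_k$ be the length of the LIS formed from the positive terms of
$(S_1,\ldots,S_{\tau_k})$. The records show that $A_k\ge k$. The same
construction, started at time $\tau_{jk}$, uses only values in
$(S_{\tau_{jk}},S_{\tau_{(j+1)k}}]$, so the resulting subsequences can be
joined. Thus
\begin{equation}\label{eq:super}
A_{rk}\mbox{ is at least a sum of $r$ independent copies of }A_k .
\end{equation}
We will show that at a scale where $\kappa$ is not small, $A_k$ has a fixed
chance of being twice its usual size. Averaging in~\eqref{eq:super} then gains
a constant factor.

\begin{lem}\label{lem:double}
For each $\delta\in(0,1)$ there are an integer $d$ and a constant $c>0$ such
that the following holds for all large $j$ with $\kappa(2^j)\ge\delta$. If
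$k:=2^{\lfloor j/2\rfloor-d}$, then for every $y$,
\begin{equation}\label{eq:double}
\P(A_k\ge y)\ge0.9\quad\Longrightarrow\quad\P(A_k\ge2y)\ge c .
\end{equation}
\end{lem}

\noindent{\sc Proof:}
Let $n:=2^j$, and choose $x>0$ with $\P(\max_{i\le n}|X_i|>x)=\delta/4$. Then
$\P(|X_1|>x)\ge\delta/(4n)$. The ratio in the definition of $\kappa(n)$ is at
least $\delta/2$ with probability at least $\delta/2$. Hence the sum
$$D:=\sum_{i\le n}\min\{X_i^2/x^2,1\}$$
is at most $2/\delta$ with probability at least $\delta/4$. Its variance is at
most $\E D$. If $\E D\ge4/\delta$, Chebyshev's inequality gives
$\delta/4\le4/\E D$. So in any case $\E D\le16/\delta$.

Put $N:=1600k^2$. Truncating the steps at $x$ and applying Kolmogorov's
inequality, we find
\begin{equation}\label{eq:small}
\P\Bigl(\max_{i\le N}|S_i|>x/5\Bigr)\le\frac{25N\,\E D}n
\le\frac{400N}{\delta n}\le0.01,
\end{equation}
once $d$ is fixed large enough in terms of $\delta$. Suppose that
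$\P(A_k\ge y)\ge0.9$. By~\eqref{eq:super} and~\eqref{eq:tau},
\begin{equation}\label{eq:long}
\P\bigl(L(N)\ge2y\bigr)\ge\P(A_{2k}\ge2y)-\P(\tau_{2k}>N)\ge0.81-0.1 .
\end{equation}

Let $s:=\lfloor k^2/10^4\rfloor$ and $1\le i_1<i_2<i_3\le s$. Consider the four
pieces of the walk on the time intervals $[0,i_1-1]$, $[i_1,i_2-1]$,
$[i_2,i_3-1]$ and $[i_3,i_3+N]$. Let $E(i_1,i_2,i_3)$ be the event that
\begin{enumerate}[(a)]
\item $X_{i_1}>-X_{i_3}>x$ and $X_{i_2}>x$;
\item each piece stays within $x/5$ of its first value;
\item the first three pieces, each taken as a sequence of its own, have fewer
than $k$ records in total;
\item the fourth piece has an increasing subsequence of length at least $2y$.
\end{enumerate}
By~\eqref{eq:small}, condition~(b) fails with probability at most $0.04$.
By~\eqref{eq:R} and Markov's inequality, (c) fails with probability at most
$6\sqrt s/k\le0.06$. By~\eqref{eq:long}, (d) fails with probability at most
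$0.29$. These three conditions are jointly independent of~(a), which has
probability $\P(|X_1|>x)^3/16$. So
$$\P\bigl(E(i_1,i_2,i_3)\bigr)\ge\frac1{32}\Bigl(\frac\delta{4n}\Bigr)^3 .$$
The events for different triples are disjoint, because on $E(i_1,i_2,i_3)$ the
first three steps of magnitude greater than $x$ occur at $i_1,i_2,i_3$.

On this event, every value in the fourth piece is greater than $x-4x/5>0$ and
less than $S_{i_3-1}$. So the walk sets no record during the fourth piece, and
(c) implies $\tau_k>i_3+N$. The subsequence in~(d) therefore counts towards
$A_k$. Summing over triples,
$$\P(A_k\ge2y)\ge\binom s3\,\frac1{32}\Bigl(\frac\delta{4n}\Bigr)^3 .$$
Since $k^2\ge4^{-d}n/2$, the right side is bounded away from zero for large
$j$.
$\Cox$

\medskip
\noindent{\sc Proof that~\eqref{eq:criterion} is necessary:}
Suppose that~\eqref{eq:criterion} fails. Then there are $\delta\in(0,1)$ and
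arbitrarily large $J$ such that $\kappa(2^j)\ge\delta$ for at least $\delta J$
indices $j\le J$. Take $c$ from Lemma~\ref{lem:double}, put
$\ee:=\min\{c/4,\,0.1\}$, and call $k$ good if~\eqref{eq:double} holds for
every $y$. Let $y(k)$ be the largest integer $y$ with $\P(A_k\ge y)\ge1-\ee$.
Then $y(k)\ge k$.

If $k$ is good, then $\min\{A_k,2y(k)\}$ has mean at least
$(1-\ee+c)y(k)\ge(1+3\ee)y(k)$ and variance at most $y(k)^2$.
By~\eqref{eq:super} and Chebyshev's inequality,
$$\P\bigl(A_{rk}<(1+2\ee)\,r\,y(k)\bigr)\le\frac1{\ee^2r}\,.$$
Hence, for good $k$ and every integer $r\ge\ee^{-3}$,
\begin{equation}\label{eq:gain}
\frac{y(rk)}{rk}\ge(1+2\ee)\,\frac{y(k)}k\,.
\end{equation}

For large $J$ as above, Lemma~\ref{lem:double} supplies at least
$\delta J/2-O(1)$ good powers of two not exceeding $2^{J/2}$. From these
select $k_1<\cdots<k_m$ with successive ratios at least $\ee^{-3}$ and with
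$m\ge c'J$, where $c'>0$ does not depend on $J$. Put $k:=k_m$.
Iterating~\eqref{eq:gain} gives
$$y(k)\ge(1+2\ee)^{m-1}k\ge k^{1+\eta}$$
for some $\eta>0$ independent of $J$. By~\eqref{eq:tau},
$$\E L(1600k^2)\ge(1-\ee-0.05)\,y(k)\ge0.8\,k^{1+\eta}.$$
Since $k\to\infty$ with $J$, we conclude that $\theta\ge(1+\eta)/2$. This
completes the proof of Theorem~\ref{th:half}.
$\Cox$

\section{Further remarks and questions}
\label{sec:questions}

The identity also holds for weakly increasing subsequences, with cut points
defined accordingly. In Lemma~\ref{lem:cross} one breaks ties the other way,
and the bound on $q_n$ becomes $q_n\le\P(S_n\ge0)$. Nothing else in its proof
changes. For a symmetric walk that is not identically zero, the
Kolmogorov--Rogozin inequality gives $\P(S_n\ge0)=1/2+O(n^{-1/2})$. So the
longest weakly increasing subsequence also has mean $O(n^{3/4})$, now with a
constant depending on the step law.

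We have not determined the largest exponent of a symmetric walk, and we do not
expect it to be $3/4$. By Corollary~\ref{cor:growth}(i), the only step of our
argument that can lose a power of $n$ is the inequality $q_n\le1/2$. The value
$\theta\approx0.716$, found by simulation for the Ultra-fat tailed
walk~\cite{M20}, would correspond to $\bar q\approx0.43$. Does this walk have
the largest exponent among symmetric walks? More strongly, does it maximize
$\E L(n)$ for each $n$?

For walks with $\P(S_n>0)\to\rho$, the bound $(1+\rho)/2$ agrees with the lower
bound~\eqref{eq:greedy} for the biased Ultra-fat tailed walk up to
$O((1-\rho)^2)$ as $\rho\uparrow1$. For small $\rho$ the method gives less,
because $\bar q$ does not detect exponents below $1/2$. Must the exponent tend
to zero with $\rho$, uniformly over such walks?

\end{document}
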